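\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\title{Kolmogorov widths of symmetric sets and Sobolev classes in rearrangement invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\renewcommand{\thetrma}{\Alph{trma}}

\begin{document}
\maketitle

\begin{abstract}
We find the order of the Kolmogorov $n$-widths, $n\le N/2$, of an arbitrary symmetric body in $\R^N$ in any norm with nontrivial Boyd indices whose unit ball is an Orlicz ball or an intersection of such balls. Neither $2$-convexity nor $2$-concavity is assumed. For all other symmetric norms with nontrivial Boyd indices, the same formula holds up to a factor $(\log\log N)^{3/2}$. As applications, we find the orders of the Kolmogorov widths of Sobolev classes in reflexive Orlicz spaces and in weak $L_2$, and of the Gelfand widths of intersections of $l_p$-balls.
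\end{abstract}

\section{Introduction}

This paper deals with the Kolmogorov widths of finite-dimensional sets and of Sobolev classes when the error is measured in a general symmetric norm, for example, in an Orlicz norm. A norm on $\R^N$ is \emph{symmetric} if it is invariant under permutations and changes of signs of the coordinates. The problem is to extend the estimates of Kashin and Gluskin from the pairs $(l_p^N,\,l_q^N)$ to pairs of such norms. The analogous problem for entropy numbers was studied in \cite{schutt, edm_netr, psv}.

\begin{Def}
The Kolmogorov and the Gelfand $n$-widths of a subset $M$ of a normed space $Y$ are the numbers
$$
d_n(M,Y)=\inf_{\dim V\le n}\ \sup_{x\in M}\ \inf_{y\in V}\|x-y\|_Y,\qquad
d^n(M,Y)=\inf_{{\rm codim}\,L\le n}\ \sup_{x\in M\cap L}\|x\|_Y,
$$
where $V$ and $L$ run over closed linear subspaces of $Y$.
\end{Def}

The orders of $d_n(B_p^N,l_q^N)$ for $q<\infty$ are due to Pietsch, Stesin, Kashin \cite{kashin} and Gluskin \cite{gluskin1, gluskin2}; see also \cite{pinkus}. Galeev \cite{galeev} and Vasil'eva \cite{vas_balls} replaced $B_p^N$ by an intersection of balls, and in \cite{vas_sob} this was applied to Sobolev classes with restrictions in different metrics. Malykhin and Ryutin \cite{mal_ryut} treated arbitrary symmetric sets in $l_q^N$, $1\le q\le2$. Other symmetric norms were considered by Hinrichs and Michels \cite{hin_mich} under assumptions such as $2$-convexity or $2$-concavity. Astashkin and Malykhin \cite{ast_mal} studied the widths of finite sets of independent functions in symmetric spaces. As far as we know, the order of the widths in a general Orlicz norm was unknown even for the octahedron $B_1^N$.

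Our starting point is the method of \cite{vas_balls, vas_sob}. There the extremal vectors are flat: they have $k$ nonzero coordinates of equal modulus, and $k$ is tuned to balance different metrics. We apply this tuning to the error of approximation as well. In $l_q^N$, it is best either to leave a flat vector unapproximated or to spread the error over all $N$ coordinates. In a general norm, an intermediate number of coordinates may be better, and several such numbers may have to be combined. We construct a subspace with a prescribed profile of the error. Then we extract a profile from an arbitrary subspace, which gives the lower estimate.

We use the following notation. The unit ball of a norm $X$ is $B_X$, the dual norm is $X^*$, and $\|\cdot\|_s$ is the $l_s$-norm. Vectors of length less than $N$ are completed by zeros. The vector $x^*$ is the nonincreasing rearrangement of $(|x_i|)$, the vector $\one_k$ consists of $k$ ones, and $v^{\oplus m}=(v,\dots,v)$ consists of $m$ copies of $v$. The polytope $V_k=B_\infty^N\cap kB_1^N$ is the convex hull of the signed permutations of $\one_k$. The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The parameters on which $C$ depends are written below the sign or specified in the text.

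\begin{Def}
Let $0<\alpha\le1/2$, $A\ge1$. A symmetric norm $Y$ on $\R^N$ is $(\alpha,A)$-regular if
\begin{align}\label{reg}
A^{-1}m^{\alpha}\|v\|_Y\le\|v^{\oplus m}\|_Y\le Am^{1-\alpha}\|v\|_Y,\qquad v\in\R^l,\quad lm\le N.
\end{align}
It is of Orlicz type (with constant $A$) if, for some family $\mathcal F$ of nondecreasing functions $\Phi:[0,\infty)\to[0,\infty]$,
\begin{align}\label{orl}
B_Y\subset\bigcap_{\Phi\in\mathcal F}\Bigl\{y\in\R^N:\ \sum_{i=1}^N\Phi(|y_i|)\le1\Bigr\}\subset AB_Y.
\end{align}
\end{Def}

Condition \eqref{reg} says that the Boyd indices are nontrivial; for $l_q^N$ it corresponds to $1<q<\infty$. Condition \eqref{orl} is a form of the $\mathcal D$-convexity of \cite{ms_sem}. It holds for Orlicz norms and is preserved under taking the supremum of a family of norms. It also holds for the Lorentz norms $l_{s,u}^N$, $1<s\le u\le\infty$: up to a normalization, take $\Phi(t)=\int_0^th(\lambda)\lambda^{s-1}d\lambda$, where $h\ge0$ runs over the unit ball of $L_{(u/s)'}(d\lambda/\lambda)$.

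Let $X$, $Y$ be symmetric norms on $\R^N$, and let $F=X^*$, $E=Y^*$. For $x,w\in\R^N$, let $x\diamond w\in\R^N$ consist of the $N$ largest of the $N^2$ numbers $|x_iw_l|$, in nonincreasing order. For $0<\delta\le1$ we put
\begin{align}
\|x\|_{w,\delta}&=\|x\|_E+\|x\diamond w\|_E+\sqrt{\delta/N}\,\|\one_N\|_E\,\|x\|_2,\notag\\
\Theta_\delta(X,Y)&=\inf_{\|w\|_2^2\le\delta}\ \sup_{x\ne0}\ \frac{\|x\|_F}{\|x\|_{w,\delta}}.\label{theta}
\end{align}
We also write $J_N=\lceil\log_2\log_24N\rceil$.

\begin{Trm}\label{main}
Let $1\le n\le N/2$, let $X$ be any symmetric norm on $\R^N$, and let $Y$ be $(\alpha,A)$-regular.
\begin{enumerate}
\item If $Y$ is of Orlicz type with constant $A$, then
$$
d_n(B_X,Y)\underset{\alpha,A}{\asymp}\Theta_{n/N}(X,Y).
$$
\item In general,
$$
J_N^{-3/2}\,\Theta_{n/N}(X,Y)\underset{\alpha,A}{\lesssim}d_n(B_X,Y)\underset{\alpha,A}{\lesssim}\Theta_{n/N}(X,Y).
$$
\end{enumerate}
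\end{Trm}

By duality, the same estimates hold for $d^n(B_E,F)$. For the polytopes $V_k$, and in particular for $V_1=B_1^N$, condition \eqref{orl} is not needed and the answer is simpler.

\begin{Trm}\label{vk}
Let $1\le n\le N/2$, $1\le k\le N$, and let $Y$ be $(\alpha,A)$-regular. Put
$$
m_k(Y)=\min\{\|v^{\oplus k}\|_Y:\ v\in\R^{\lfloor N/k\rfloor},\ \|v\|_2=1\}.
$$
Then
$$
d_n(V_k,Y)\underset{\alpha,A}{\asymp}\min\bigl\{\|\one_k\|_Y,\ \sqrt{N/n}\;m_k(Y)\bigr\}.
$$
\end{Trm}

For $Y=l_q^N$, $1<q<\infty$, these are the estimates of Gluskin \cite{gluskin1, gluskin3} used in \cite{vas_balls, vas_sob}.

\begin{Rem}
The vector $w$ in \eqref{theta} cannot be omitted. Consider simultaneous approximation in two metrics: $\|y\|_Y=\max_{j=1,2}m^{-1/q_j}\|y\|_{q_j}$, where $1<q_1<2<q_2<\infty$ and $m\in\{1,\dots,N\}$. By H\"older's inequality $m_1(Y)=m^{-1/2}$, so
$$
d_n(B_1^N,Y)\underset{q_1,q_2}{\asymp}\min\bigl\{m^{-1/q_2},\ \sqrt{N/(nm)}\bigr\}.
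$$
For $w=0$, the ratio in \eqref{theta} at $x=\one_1$ has order $\min\{m^{-1/q_2},\,n^{-1/2}(N/m)^{1/q_1}\}$. If $n\asymp N$ and $m\asymp\sqrt N$, this exceeds the width by a power of $N$.
\end{Rem}

Next, let $X$, $Y$ be rearrangement invariant Banach function spaces on $[0,1]$ in the sense of \cite{ben_sh}, with $\|1\|_X=\|1\|_Y=1$. For $x\in\R^N$, let $g_x$ be the function equal to $x_i$ on $(\frac{i-1}N,\frac iN]$. Put $\|x\|_{X_N}=\|g_x\|_X$, and define $Y_N$ in the same way. The class $W^rX$ consists of the functions $f$ such that $f^{(r-1)}$ is absolutely continuous and $\|f^{(r)}\|_X\le1$. We write $W_p^r=W^rL_p$.

\begin{Trm}\label{sob}
Let $r\in\N$, $r\ge2$, $n\ge4r$. Suppose that both Boyd indices of $Y$ belong to $(0,1)$, and that the norms $Y_N$ are of Orlicz type with a common constant; for example, $Y$ may be any reflexive Orlicz space. Then, for every $X$,
$$
d_n(W^rX,Y)\underset{r,Y}{\asymp}n^{-r}\,\Theta_1(X_n,Y_n).
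$$
Under the assumption on the Boyd indices alone, the upper estimate remains true, and the lower one holds with the additional factor $J_{2n}^{-3/2}$.
\end{Trm}

\begin{Cor}\label{lor}
Let $1\le p<2<u\le\infty$, $r\in\N$, $r\ge2$. Then
\begin{align*}
d_n(B_p^N,l_{2,u}^N)&\underset{p,u}{\asymp}\min\bigl\{1,\ \sqrt{N/n}\,(\ln N)^{1/u-1/2}\bigr\},&&1\le n\le N/2,\\
d_n(W_p^r,L_{2,u})&\underset{p,u,r}{\asymp}n^{-r+1/p-1/2}(\ln n)^{1/u-1/2},&&n\ge4r.
\end{align*}
\end{Cor}

The last theorem concerns the Gelfand widths of intersections of balls. In \cite{vas_gelf} their orders were found under restrictions on the parameters. Already for $\nu_1B_{p_1}^N\cap\nu_2B_{p_2}^N$ in $l_2^N$, with $1<p_1<2<p_2$ and $N^{1/p_1-1/2}<\nu_1/\nu_2\le N^{1/p_1-1/p_2}$, only small $n$ were covered. We remove these restrictions when the exponents are separated from $1$ and $\infty$.

\begin{Trm}\label{gelf}
Let $1<p_*\le p^*<\infty$, $1\le q\le\infty$, $1\le n\le N/2$. Let $M=\bigcap_j\nu_jB_{p_j}^N$ be the intersection of an arbitrary nonempty family of balls with $p_j\in[p_*,p^*]$ and $\inf_j\nu_j>0$. Put $\mu_k=\inf_j\nu_jk^{-1/p_j}$. Then
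$$
d^n(M,l_q^N)\underset{p_*,p^*}{\asymp}\max_{1\le k\le N}k^{1/q}\min\Bigl\{\mu_k,\ \frac{N\mu_N}{\sqrt{nk}}\Bigr\}.
$$
\end{Trm}

We do not know whether the factor $J_N^{-3/2}$ in Theorem \ref{main} can be removed. Norms with trivial Boyd indices, such as $l_\infty^N$, and the range $n>N/2$ are not considered. Remark \ref{ir} at the end of the paper answers a question from \cite{ast_mal}.

\section{Auxiliary assertions}

By the Hahn--Banach theorem,
\begin{align}\label{dual}
d_n(B_X,Y)=d^n(B_E,F)=\inf_{{\rm codim}\,L\le n}c(L),\qquad c(L):=\sup_{z\in L\cap B_E}\|z\|_F.
\end{align}

The first result below is the dual form of the Kashin--Gluskin estimate $d_n(B_2^N,l_{s'}^N)\underset{s}{\lesssim}N^{1/s'}n^{-1/2}$, where $1/s+1/s'=1$. The case $n=0$ is trivial.

\begin{trma}\label{kg}
{\rm (see \cite{kashin, gluskin2}).} Let $1<s<2$, $0\le n\le N/2$. There is a subspace of $\R^N$ of codimension at most $n$ on which
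$$
\|x\|_2\underset{s}{\lesssim}N^{1-1/s}(n+1)^{-1/2}\|x\|_s.
$$
\end{trma}

\begin{trma}\label{ros}
{\rm (Rosenthal's inequality \cite{rosenthal}).} Let $2\le s\le s_0<\infty$, and let $Z_j$ be finitely many independent bounded random variables with mean zero. Then
$$
\Ex\Bigl|\sum Z_j\Bigr|^s\underset{s_0}{\lesssim}\Bigl(\sum\Ex Z_j^2\Bigr)^{s/2}+\sum\Ex|Z_j|^s.
$$
\end{trma}

\begin{trma}\label{tal}
{\rm (see \cite[Theorem 6.20]{led_tal}).} Let $z$ be a finite sum of independent mean zero random vectors in a finite-dimensional normed space, each of norm at most $b$. Then $(\Ex\|z\|^s)^{1/s}\le Cs\,(\Ex\|z\|+b)$ for $s\ge2$, where $C$ is an absolute constant.
\end{trma}

From here to the end of \S5, the norm $Y$ is $(\alpha,A)$-regular, the constants depend only on $\alpha$ and $A$ unless stated otherwise, and
$$
1/p=1-\alpha/2,\qquad 1/p'=\alpha/2.
$$
In particular, $1<p<2<p'$. Averaging over the permutations of the copies gives
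\begin{align}\label{copies}
\|w^{\oplus m}\|_E=m\max_{v\in\R^l\setminus\{0\}}\frac{\langle w,v\rangle}{\|v^{\oplus m}\|_Y},\qquad w\in\R^l,\quad lm\le N.
\end{align}
Hence $E$ is also $(\alpha,A)$-regular, and $\|\one_k\|_E\|\one_k\|_Y=k$.

The number $\|x\diamond w\|_E$ is the largest $E$-norm of an $N$-element subfamily of $(x_iw_l)$. Therefore $\|\cdot\|_{w,\delta}$ is a symmetric norm. Rescaling $w$, we see that
\begin{align}\label{scale}
\Theta_\delta(X,Y)\le\Theta_{\delta'}(X,Y)\le\sqrt{\delta/\delta'}\;\Theta_\delta(X,Y),\qquad0<\delta'\le\delta\le1.
\end{align}

For $x\in\R^N$, $s\ge1$ and $1\le m\le N$, let
$$
(\cH_sx)_m=\Bigl(\frac1m\sum_{i\le m}(x_i^*)^s\Bigr)^{1/s},\qquad
(\cG x)_m=\Bigl(\frac1m\sum_{m<i\le N}(x_i^*)^{p'}\Bigr)^{1/p'}.
$$
The next lemma is a discrete form of Boyd's theorem (see \cite{ben_sh}).

\begin{Lem}\label{boyd}
We have $\|\cH_1x\|_E\le\|\cH_px\|_E\lesssim\|x\|_E$ and $\|\cG x\|_E\lesssim\|x\|_E$. Moreover,
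\begin{align}\label{power}
\bigl\|\bigl((k/i)^{1/p'}\bigr)_{i\le k}\bigr\|_E\lesssim\|\one_k\|_E,\qquad1\le k\le N.
\end{align}
\end{Lem}

\begin{proof}
Put $x_i^*=0$ for $i>N$. Splitting the sums into dyadic parts, we get
$$
(\cH_px)_m\le\sum_{j\ge1}2^{-j/p}x^*_{\lceil m/2^j\rceil},\qquad(\cG x)_m\le\sum_{j\ge0}2^{j/p'}x^*_{2^jm}.
$$
If $2^j\le N$, the vector $(x^*_{\lceil m/2^j\rceil})_{m\le N}$ consists of $2^j$ copies of $(x_i^*)_{i\le N/2^j}$ and of fewer than $2^j$ further coordinates, which are not larger. If $2^j>N$, it equals $x_1^*\one_N$. In both cases its $E$-norm is at most $2A\,2^{j(1-\alpha)}\|x\|_E$. Further, $2^j$ copies of $(x^*_{2^jm})_{m\le N/2^j}$ are dominated by $x^*$ after a permutation. So this vector has norm at most $A2^{-j\alpha}\|x\|_E$. Both series converge, since $1/p>1-\alpha$ and $1/p'<\alpha$. Finally, \eqref{power} follows from $(k/i)^{1/p'}\le1+(\cG\one_k)_i$, $i\le k$.
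\end{proof}

\section{On subspaces defined by sparse equations}

The aim of this section is the following statement, which does not involve the norm $Y$. All constants here depend only on $p$.

\begin{Sta}\label{upper}
Let $0<\delta\le1$, $w\in\R^N$, $\|w\|_2^2\le\delta$. There is a subspace $L\subset\R^N$ of codimension at most $\delta N$ such that
$$
(x\diamond w)_m+\sqrt{\delta/N}\,\|x\|_2\lesssim(\cH_px)_m,\qquad x\in L,\quad1\le m\le N.
$$
\end{Sta}

Expander graphs were used to construct almost Euclidean subspaces in \cite{glr} and for sparse recovery in \cite{bgiks}. We need graphs of many different degrees at once. To avoid logarithmic losses, we prove one expansion estimate for all of them together.

Let $0<\|w\|_2\le1$. Consider the function
$$
\psi(t)=\sum_l\min\{|tw_l|^p,\,|tw_l|^3\},\qquad t\ge0,
$$
and put $s_k=\psi(2^k)$, $k\in\Z$. The function $\psi$ is continuous and strictly increasing, and $\psi(t)/t^p$ is nondecreasing. Termwise estimates give
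\begin{align}\label{psi}
\psi(t)\le t^2,\qquad\psi(2t)\le8\psi(t),\qquad\sum_{k\in\Z}4^{-k}s_k\le C_0\|w\|_2^2,
\end{align}
where $C_0=C_0(p)\ge1$. A number $H=H(p)\ge2$ will be chosen below. Let
$$
\cK=\{k\in\Z:\ H2^{kp}\le s_k\le N\},\qquad D_k=\lfloor2^{-k}s_k\rfloor.
$$
If $k\in\cK$, then $k\ge1$ by \eqref{psi}; also $2^k\le s_k\le N$ and $2^{-k-1}s_k\le D_k\le2^{-k}s_k$.

Divide $[N]=\{1,\dots,N\}$ into consecutive blocks of length $2^k$, the last of which may be shorter. A \emph{$k$-partition} is the preimage of this partition under a permutation of $[N]$. Given a partition $\pi$ and $S\subset[N]$, take the union of the cells that meet $S$, and delete from each of these cells the smallest element of $S$ lying in it. We denote the resulting set by $\partial_\pi S$. For a $k$-partition, $|\partial_\pi S|\le2^k|S|$.

\begin{Lem}\label{expand}
There are $k$-partitions $\pi(k,a)$, $k\in\cK$, $1\le a\le D_k$, with the following property. Let $\sigma\in\N$, $\sigma\le N/4$, and let the sets $T,S_k\subset[N]$ satisfy $|T|\le\sigma$ and $\sum_{k\in\cK}s_k|S_k|\le\sigma$. Then
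\begin{align}\label{exp}
\sum_{k\in\cK}\sum_{a\le D_k}|T\cap\partial_{\pi(k,a)}S_k|\le10\Bigl(\eta(|T|)+\sum_{k\in\cK}\eta(|S_k|)\Bigr),
\end{align}
where $\eta(t)=t\ln(e\sigma/t)$, $\eta(0)=0$.
\end{Lem}

\begin{proof}
Choose all the permutations independently and uniformly. Fix $\sigma$, $T\ne\varnothing$ and $(S_k)$. Denote the left-hand side of \eqref{exp} by $Z$ and the right-hand side by $10h$, and put $\rho=eN/\sigma$. Note that $h\ge|T|$ and $\rho\ge e$.

For each pair $(k,a)$ in turn, reveal the images of the elements of $S_k$ in increasing order, and then those of the elements of $T\setminus S_k$. An element $i\in T$ belongs to $\partial_{\pi(k,a)}S_k$ exactly when it falls into a block that already contains the image of an element of $S_k$. At least $N/2$ positions are free at each step. So the conditional probability of this event is at most $2^{k+1}|S_k|/N$. The sum of these bounds over $i$, $k$, $a$ is at most $2|T|\sigma/N$. Consequently,
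$$
\Ex\rho^Z\le\exp(2\rho|T|\sigma/N)=e^{2e|T|}\le\rho^{6h},\qquad\mathsf P(Z>10h)\le\rho^{-4h}.
$$

For $1\le t\le\sigma$ we have $\ln\binom Nt\le t\ln(N/\sigma)+\eta(t)\le\eta(t)\ln\rho$. Hence there are at most $\rho^h$ families of sets with the given cardinalities. The probability that one of them violates \eqref{exp} is at most $e^{-3h}$. Since $\eta(t)\ge t+\ln(\sigma/t)$,
$$
\sum_{t=1}^\sigma e^{-3\eta(t)}\le\sigma^{-3}\sum_{t\ge1}t^3e^{-3t}\le\frac1{10\sigma^3}.
$$
The set $S_k$ can be nonempty only if $2^k\le\sigma$, which leaves at most $\sigma$ indices $k$. Summing over the cardinalities and over $\sigma$, we bound the probability of failure by
$$
\sum_{\sigma\ge1}\frac1{10\sigma^3}\Bigl(1+\frac1{10\sigma^3}\Bigr)^\sigma<1.
$$
\end{proof}

Fix these partitions. Let $L_w$ consist of the vectors whose coordinates sum to zero over every cell of every $\pi(k,a)$. By \eqref{psi},
\begin{align}\label{codim}
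{\rm codim}\,L_w\le\sum_{k\in\cK}D_k\cdot2^{1-k}N\le2C_0N\|w\|_2^2.
\end{align}

\begin{Lem}\label{modular}
For a suitable $H=H(p)$ there is $K_0=K_0(p)\ge1$ such that, for $x\in L_w$ and $\sigma\in\N$, $\sigma\le N/4$,
$$
\sum_{|x_i|>1}|x_i|^p\le\sigma\qquad\text{implies}\qquad\sum_{|x_i|>1}\psi(|x_i|/K_0)\le\sigma.
$$
\end{Lem}

\begin{proof}
We may assume that $\|x\|_\infty>1$. Define $K>0$ by $\sum_{|x_i|>1}\psi(|x_i|/K)=\sigma$. We have to bound $K$ from above, so we may also assume that $K^p\ge16H$. Let
$$
S_l=\{i:\ |x_i|>1,\ 2^lK\le|x_i|<2^{l+1}K\},\qquad l\in\Z.
$$
Then
\begin{align}\label{levels}
\sum_ls_l|S_l|\le\sigma,\qquad|S_l|\le\sigma\min\{1,(2^lK)^{-p}\}.
\end{align}
If $i\in S_l$ and $l\notin\cK$, then $s_l<H2^{lp}$, because $s_l\le\sigma\le N$. Hence $\psi(|x_i|/K)\le8H|x_i|^p/K^p$, and all such $i$ together contribute at most $\sigma/2$ to the equation for $K$. It follows that $\sum_{k\in\cK}s_k|S_k|\ge\sigma/16$, and
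\begin{align}\label{Sigma}
\Sigma:=\sum_{k\in\cK}D_k\sum_{j\in S_k}|x_j|\ge K\sigma/32.
\end{align}

Suppose that a cell $\Delta$ of $\pi(k,a)$ meets $S_k$, and let $j=\min(\Delta\cap S_k)$. Since $x\in L_w$, we have $|x_j|\le\sum_{i\in\Delta\setminus\{j\}}|x_i|$. Thus $\sum_{i\in\Delta\cap S_k}|x_i|\le2\sum_{i\in\Delta\setminus\{j\}}|x_i|$. Summation gives
\begin{align}\label{triple}
\frac\Sigma2\le\sum_{k\in\cK}\sum_{a\le D_k}\ \sum_{i\in\partial_{\pi(k,a)}S_k}|x_i|.
\end{align}
Choose $b=b(p)\in\N$ with $\sum_{j\ge b}2^{-j(p-1)}\le1/16$. We divide the terms on the right of \eqref{triple} into three groups.

1. The terms with $|x_i|\le1$. Their sum is at most $\sum_{k\in\cK}D_k2^k|S_k|\le\sigma$.

2. The terms with $i\in S_l$ and $k\le l-b$. If such a term occurs, then $l\in\cK$, because $s_l2^{-lp}\ge s_k2^{-kp}$ and $s_l\le\sigma$. The number of occurrences of a given $i\in S_l$ is at most
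$$
\sum_{k\in\cK,\ k\le l-b}D_k\le2^{-l}s_l\sum_{j\ge b}2^{-j(p-1)}\le D_l/8.
$$
So the sum of this group is at most $\Sigma/8$.

3. The terms with $i\in S_l$ and $k>l-b$. For each nonempty $S_l$, apply Lemma \ref{expand} with $T=S_l$, replacing the sets $S_k$, $k\le l-b$, by empty ones. The sum of this group is then at most
$$
10K\sum_{l:\,S_l\ne\varnothing}2^{l+1}\eta(|S_l|)+10K\sum_{k\in\cK}2^{k+b+1}\eta(|S_k|).
$$
Let $\vartheta=(p+1)/(2p)<1$. Then $\eta(t)\lesssim\sigma(t/\sigma)^\vartheta$ for $0\le t\le\sigma$. In the first sum $2^lK>1/2$, so by \eqref{levels} this sum is
$$
\lesssim\sigma\sum_{2^lK>1/2}(2^lK)^{-(p-1)/2}\lesssim\sigma.
$$
In the second sum $|S_k|\le\sigma H^{-1}2^{-kp}$, so it is
$$
\lesssim K\sigma H^{-\vartheta}\sum_{k\ge1}2^{-k(p-1)/2}\lesssim K\sigma H^{-\vartheta}.
$$

Combining the three estimates with \eqref{Sigma} and \eqref{triple}, we obtain $K\le C_1+C_1H^{-\vartheta}K$. Here $C_1$ depends on $p$, but not on $H$. If $H$ is chosen so that $C_1H^{-\vartheta}\le1/2$, then $K\le2C_1$. We take $K_0=\max\{2C_1,(16H)^{1/p}\}$.
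\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We first show that, for $0<\|w\|_2\le1$ and $x\in L_w\setminus\{0\}$,
\begin{align}\label{point}
(x\diamond w)_m\le8K_0(\cH_px)_m,\qquad1\le m\le N.
\end{align}
For $m\le3$ this follows from $(x\diamond w)_m\le x_1^*\le3(\cH_px)_m$. For $m\ge4$, let $\sigma=\lfloor m/4\rfloor$ and $\lambda=(\cH_px)_\sigma$. Then $x_\sigma^*\le\lambda\le8(\cH_px)_m$, and $x/\lambda$ satisfies the hypothesis of Lemma \ref{modular}. If $|x_iw_l|>K_0\lambda$, then $|x_i|>\lambda$, and the $l$th term of $\psi(|x_i|/(K_0\lambda))$ is at least $1$. So there are at most $\sigma<m$ such pairs $(i,l)$, which proves \eqref{point}.

Now let $\|w\|_2^2\le\delta$. Put $L'=L_{w'}$ with $w'=w/(2\sqrt{C_0})$; for $w=0$ put $L'=\R^N$. By \eqref{codim}, ${\rm codim}\,L'\le\delta N/2$. Theorem \ref{kg} with $n=\lfloor\delta N/2\rfloor$ gives a subspace $L''$ of codimension at most $\delta N/2$ on which
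$$
\sqrt{\delta/N}\,\|x\|_2\lesssim N^{-1/p}\|x\|_p=(\cH_px)_N\le(\cH_px)_m.
$$
The subspace $L=L'\cap L''$ has the required property.
\end{proof}

\section{On random vectors in a given subspace}

In this section $1\le n\le N/2$, $\delta=n/N$, $\beta=3\delta/2\le3/4$, and $L\subset\R^N$ is an arbitrary subspace of codimension at most $n$. As in Gluskin's method \cite{gluskin1, gluskin3} and its development in \cite{mal_ryut}, we project a random vector onto $L$. The orthogonal projection may concentrate the correction on a few coordinates, so we use a weighted one. Weights of this kind appear in \cite{clmmps}.

\begin{Lem}\label{proj}
There is an $N\times N$ matrix $Q=\Omega-R$ with range in $L$ such that ${\rm tr}\,Q\ge N/12$, the matrix $\Omega$ is diagonal with entries in $[0,1]$, and every row and column of $R$ has $l_2$-norm at most $\sqrt\beta$.
\end{Lem}

\begin{proof}
Write $L=\ker U$, where $U$ is an $n\times N$ matrix. For $\varepsilon>0$, consider
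$$
f(t)=\ln\det\bigl(\varepsilon I+U\,{\rm diag}(t)\,U^T\bigr)-\beta\sum_i\ln t_i,\qquad t\in(0,1]^N.
$$
This function tends to $+\infty$ as $\min_it_i\to0$, so it has a minimum point $t$. Put
$$
\Omega={\rm diag}(\sqrt{t_i}),\qquad Z=U\Omega,\qquad P=Z^T(\varepsilon I+ZZ^T)^{-1}Z.
$$
The matrix $P$ is symmetric, $0\le P\le I$, and ${\rm tr}\,P\le n$. We have $t_i\,\partial f/\partial t_i=P_{ii}-\beta$. Therefore $P_{ii}\le\beta$ for all $i$, with equality when $t_i<1$. So $t_i<1$ for at most $n/\beta=2N/3$ indices, and
$$
{\rm tr}\,\Omega(I-P)\ge(1-\beta)N/3\ge N/12.
$$
Since $\sum_jP_{ij}^2\le P_{ii}\le\beta$, the rows and columns of $R=\Omega P$ have norm at most $\sqrt\beta$. Finally, $U(\Omega-R)=\varepsilon(\varepsilon I+ZZ^T)^{-1}Z$ has operator norm at most $\sqrt\varepsilon$. It remains to take a limit point of $(\Omega,R)$ as $\varepsilon\to0$.
\end{proof}

To each $x\in\R^N$ we assign the random vector $\xi$ with coordinates $\xi_j=\epsilon_jx_{\tau(j)}$. Here the signs $\epsilon_j=\pm1$ and the indices $\tau(j)\in[N]$ are all independent and uniformly distributed. We put $\gamma=\sqrt{3\beta/N}\,\|x\|_2$.

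\begin{Lem}\label{mom}
For every symmetric norm $F$,
\begin{align}\label{F}
\|x\|_F\le33\,\Ex\|Q\xi\|_F.
\end{align}
Moreover, for $1\le s\le s_0<\infty$,
\begin{align}\label{moments}
\Ex\|R\xi\|_2\le\sqrt\beta\,\|x\|_2,\qquad\Ex\|\xi\|_s+\Ex\|R\xi\|_s\underset{s_0}{\lesssim}\|x\|_s+\gamma N^{1/s}.
\end{align}
\end{Lem}

\begin{proof}
Choose $y\in B_{F^*}$ with $\langle x,y\rangle=\|x\|_F$. Let $\zeta_i=\epsilon_iy_{\tau(i)}$ if $\tau(j)\ne\tau(i)$ for all $j\ne i$, and $\zeta_i=0$ otherwise. Then $\zeta\in B_{F^*}$, and $\Ex\xi_j\zeta_i=0$ for $j\ne i$. Hence
$$
\Ex\|Q\xi\|_F\ge\Ex\langle Q\xi,\zeta\rangle=\frac{{\rm tr}\,Q}N\Bigl(1-\frac1N\Bigr)^{N-1}\|x\|_F\ge\frac{\|x\|_F}{12e}.
$$
Further, $\Ex\|\xi\|_s^s=\|x\|_s^s$ and $\Ex(R\xi)_i^2\le\beta\|x\|_2^2/N$. This gives the first inequality in \eqref{moments}, and the second one for $s\le2$. For $s>2$, apply Theorem \ref{ros} to each coordinate of $R\xi$ and use $\sum_{i,j}\Ex|R_{ij}\xi_j|^s\le\|x\|_s^s$.
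\end{proof}

Since $Q\xi\in L$, it follows from \eqref{F} that
\begin{align}\label{basic}
\|x\|_F\le33\,c(L)\,\Ex\|Q\xi\|_E.
\end{align}
We estimate the right-hand side first for flat vectors. Let
$$
\Gamma_k=\max\{\|w^{\oplus k}\|_E:\ w\in\R^{\lfloor N/k\rfloor},\ \|w\|_2^2\le\delta\}.
$$

\begin{Lem}\label{flat}
For $1\le k\le N$ we have $\|\one_k\|_F\lesssim c(L)\,(\|\one_k\|_E+\Gamma_k)$.
\end{Lem}

\begin{proof}
Let $z\in\R^N$. For the first $k$ coordinates of $z^*$ we use $z_i^*\le i^{-1/p'}\|z\|_{p'}$ and \eqref{power}. The other coordinates are dominated, after a permutation, by $w^{\oplus k}$ with $w=(z^*_{kl})_{l\le N/k}$; here $k\|w\|_2^2\le\|z\|_2^2$. Thus
$$
\|z\|_E\lesssim k^{-1/p'}\|z\|_{p'}\|\one_k\|_E+(\delta k)^{-1/2}\|z\|_2\,\Gamma_k.
$$
Take $x=\one_k$ and $z=R\xi$. Since $\gamma N^{1/p'}\le\sqrt3\,k^{1/p'}$, we get from \eqref{moments} that $\Ex\|R\xi\|_E\lesssim\|\one_k\|_E+\Gamma_k$. The coordinates of $\xi$ are $0$ or $\pm1$, so $\|\xi\|_E\le(1+\|\xi\|_1/k)\|\one_k\|_E$ and $\Ex\|\Omega\xi\|_E\le2\|\one_k\|_E$. Now apply \eqref{basic}.
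\end{proof}

For general $x$, we extract a profile from $R$. Let $\varrho_1\ge\dots\ge\varrho_{N^2}$ be the moduli of the entries of $R$, and let $\Lambda=1+\ln N$. Put
$$
w_l^0=\max\bigl\{\varrho_{(l-1)N+1},\ \sqrt{\beta/(l\Lambda)}\bigr\},\qquad1\le l\le N.
$$
The second number in the maximum is needed only for part 2 of Theorem \ref{main}. We have
\begin{align}\label{w0}
\|w^0\|_2^2\le\varrho_1^2+\frac1N\sum_m\varrho_m^2+\beta\le3\beta,\qquad\|w^0/3\|_2^2\le\delta/2.
\end{align}
For every nondecreasing function $f\ge0$,
\begin{align}\label{compare}
\sum_{i,j}\Ex f(|R_{ij}\xi_j|)=\frac1N\sum_{m,i}f(\varrho_m|x_i|)\le\sum_{l,i}f(w_l^0|x_i|).
\end{align}
With $v=x\diamond w^0$, define
$$
\hat x_\sigma=(\cH_1x)_\sigma+(\cH_1v)_\sigma+(\cG v)_\sigma+\gamma(N/\sigma)^{1/p'},\qquad1\le\sigma\le N.
$$
These numbers are nonincreasing in $\sigma$ and nondecreasing in each $|x_i|$. By Lemma \ref{boyd},
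\begin{align}\label{hat}
\|\hat x\|_E\lesssim\|x\|_{w^0/3,\,\delta}.
\end{align}

We regard a random vector $z$ in $\R^N$ as a function on the product of the probability space and $[N]$ with the counting measure. Let $z^\#$ be the nonincreasing rearrangement of its modulus, defined on $(0,N]$. Put $[z]_\sigma=\frac1\sigma\int_0^\sigma z^\#(t)\,dt$. The functional $[\,\cdot\,]_\sigma$ is a norm, and for $\sigma\in[N]$, $s\ge1$,
\begin{align}\label{sharp}
\max\{z^\#(\sigma),\ \Ex(\cH_1z)_\sigma\}\le[z]_\sigma\le\bigl(\sigma^{-1}\,\Ex\|z\|_s^s\bigr)^{1/s}.
\end{align}

\begin{Lem}\label{distr}
For $\sigma\in[N]$ we have $[Q\xi]_\sigma\lesssim\hat x_\sigma$.
\end{Lem}

\begin{proof}
We use a truncation argument, as in the Johnson--Schechtman inequality \cite{joh_sch}. Clearly, $[\Omega\xi]_\sigma\le[\xi]_\sigma=(\cH_1x)_\sigma$. Extend $v$ to the nonincreasing list $v_1,\dots,v_{N^2}$ of all the numbers $w_l^0|x_i|$. By \eqref{w0}, $\sum v_m^2\le N\gamma^2$. Hence $v_m\le\gamma$ for $m>N$, and $\sum_{m>N}v_m^{p'}\le N\gamma^{p'}$.

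Write $R\xi=z'+z''$, where $z_i'$ is the sum of those terms $R_{ij}\xi_j$ whose modulus exceeds $v_\sigma$. By \eqref{compare}, $\Ex\|z'\|_1\le\sum_{m\le\sigma}v_m$. Each $z_i''$ is a sum of independent symmetric variables and has variance at most $\gamma^2$. Theorem \ref{ros} and \eqref{compare} with $f(t)=\min\{t,v_\sigma\}^{p'}$ give
$$
\Ex\|z''\|_{p'}^{p'}\lesssim N\gamma^{p'}+\sigma v_\sigma^{p'}+\sum_{\sigma<m\le N}v_m^{p'}.
$$
Now apply \eqref{sharp} to $z'$ with $s=1$ and to $z''$ with $s=p'$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{vk}}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf The upper estimate.} Let $0<\delta\le1$ and $\|w\|_2^2\le\delta$. On the subspace given by Proposition \ref{upper}, Lemma \ref{boyd} yields
$$
\|x\|_{w,\delta}\lesssim\|x\|_E+\|\cH_px\|_E\lesssim\|x\|_E.
$$
By \eqref{dual},
\begin{align}\label{up}
d_{\lfloor\delta N\rfloor}(B_X,Y)\lesssim\Theta_\delta(X,Y),\qquad0<\delta\le1.
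\end{align}

For the lower estimates we fix a subspace $L$ of codimension at most $n$ and keep the notation of \S4. By \eqref{dual}, it is enough to bound $\Theta_\delta(X,Y)$, $\delta=n/N$, in terms of $c(L)$.

{\bf The lower estimate in part 1.} Let $x\in\R^N$ and $z=Q\xi$. Choose a random vector $y\in B_Y$ with $\langle z,y\rangle=\|z\|_E$, and put $\bar y=(y^\#(\sigma))_{\sigma\in[N]}$. For each $\Phi\in\mathcal F$,
$$
\sum_\sigma\Phi(\bar y_\sigma)\le\int_0^N\Phi(y^\#(t))\,dt=\Ex\sum_i\Phi(|y_i|)\le1.
$$
So $\|\bar y\|_Y\le A$ by \eqref{orl}. Also $y^\#\le1/\|\one_1\|_Y=\|\one_1\|_E$. We apply the Hardy--Littlewood rearrangement inequality, and then \eqref{sharp} and Lemma \ref{distr}:
$$
\Ex\|z\|_E\le\int_0^Nz^\#y^\#\,dt\le\|\one_1\|_E\,[z]_1+\sum_{\sigma=1}^{N-1}z^\#(\sigma)\bar y_\sigma\lesssim\hat x_1\|\one_1\|_E+\langle\hat x,\bar y\rangle\lesssim\|\hat x\|_E.
$$
By \eqref{basic} and \eqref{hat}, $\|x\|_F\lesssim c(L)\|x\|_{w^0/3,\,\delta}$. The vector $w^0$ does not depend on $x$, so \eqref{w0} gives $\Theta_\delta(X,Y)\lesssim c(L)$.

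{\bf The lower estimate in part 2.} Let $J=J_N$ and $k=2^J$. Then $J\ge2$ and $k\ge\log_2N+2\ge\Lambda$. Below, $j$ runs over the integers with $0\le j<J$ and $2^j\le N$. Let $w^{(j)}$ be a vector at which the maximum $\Gamma_{2^j}$ is attained. Define $w$ by
$$
w_l=\Bigl(\frac{(w_l^0)^2}9+\frac1{2J}\sum_j(w_l^{(j)})^2\Bigr)^{1/2}.
$$
Then $\|w\|_2^2\le\delta$. It suffices to prove that
\begin{align}\label{goal}
\|x\|_F\lesssim J^{3/2}c(L)\|x\|_{w,\delta}\qquad\text{for }x=x^*\ne0.
\end{align}
Write $x=x'+x''$, where $x'$ contains the coordinates with indices less than $k$. By Lemma \ref{flat},
\begin{align*}
\|x'\|_F\le\sum_jx_{2^j}\|\one_{2^j}\|_F&\lesssim c(L)\sum_jx_{2^j}\bigl(\|\one_{2^j}\|_E+\Gamma_{2^j}\bigr)\\
&\le c(L)\,J\bigl(\|x\|_E+\sqrt{2J}\,\|x\diamond w\|_E\bigr).
\end{align*}
If $k>N$, this proves \eqref{goal}.

Let $k\le N$, and let $\xi$ be the random vector assigned to $x''$. Then $z=Q\xi=\sum_i\xi_iQe_i$ is a sum of independent symmetric vectors, where $(e_i)$ is the standard basis. In the norm $(\cH_1\,\cdot)_\sigma$, each summand is bounded by
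$$
b_\sigma=x_k\bigl(1/\sigma+\sqrt{\beta/\sigma}\bigr).
$$
We claim that $b_\sigma\lesssim\hat x_\sigma$. For $\sigma\le k$ we have $b_\sigma\le2x_\sigma$. For $\sigma>k$ we have $x_k/\sigma\le(\cH_1x)_\sigma$ and
$$
(x\diamond w^0)_\sigma\ge x_k\Bigl(\frac\beta{\lceil\sigma/k\rceil\Lambda}\Bigr)^{1/2}\ge x_k\sqrt{\frac\beta{2\sigma}},
$$
which proves the claim. Since $0\le x''\le x$, Lemma \ref{distr} and \eqref{sharp} give $\Ex(\cH_1z)_\sigma\lesssim\hat x_\sigma$. By Theorem \ref{tal},
$$
\bigl(\Ex(\cH_1z)_\sigma^J\bigr)^{1/J}\lesssim J\hat x_\sigma.
$$
Let $Z$ be the maximum of $(\cH_1z)_\sigma/\hat x_\sigma$ over $\sigma=1,2,4,\dots$, $\sigma\le N$. There are at most $2^J$ such numbers $\sigma$, so $\Ex Z\lesssim J$. For every $i$ we have $z_i^*\le Z\hat x_{\lceil i/2\rceil}$. Therefore $\Ex\|z\|_E\lesssim J\|\hat x\|_E$. Now \eqref{basic} and \eqref{hat} give $\|x''\|_F\lesssim Jc(L)\|x\|_{w,\delta}$, and \eqref{goal} follows.
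\end{proof}

\begin{proof}[Proof of Theorem \ref{vk}]
Let $B_X=V_k$, so that $\|x\|_F=\sum_{i\le k}x_i^*$. Take a vector $w$ at which the maximum $\Gamma_k$ is attained. Averaging the $k$ largest coordinates of $x^*$, we obtain
$$
\|x\|_{w,\delta}\ge\frac{\|x\|_F}k\,\|\one_k\|_{w,\delta}\ge\frac{\|x\|_F}k\,(\|\one_k\|_E+\Gamma_k).
$$
By \eqref{up}, $d_n(V_k,Y)\lesssim k/(\|\one_k\|_E+\Gamma_k)$. The reverse inequality follows from Lemma \ref{flat} and \eqref{dual}. Finally, \eqref{copies} gives $\|\one_k\|_E=k/\|\one_k\|_Y$ and $\Gamma_k=k\sqrt{n/N}/m_k(Y)$.
\end{proof}

\section{Proof of Theorems \ref{sob}, \ref{gelf} and Corollary \ref{lor}}

We use two standard facts about a rearrangement invariant space on $[0,1]$ (see \cite{ben_sh}). Averaging over the intervals of a partition is a contraction. The dilation $g\mapsto g(\cdot/\rho)$ has norm at most $\rho$ for $\rho\ge1$.

\begin{proof}[Proof of Theorem \ref{sob}]
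By the assumption on the Boyd indices, all the norms $Y_N$ are $(\alpha,A)$-regular with the same $\alpha$ and $A$. Put $\theta_N=\Theta_1(X_N,Y_N)$. We first show that
\begin{align}\label{slow}
\theta_{N'}\le(1+\lceil N'/N\rceil)\,\theta_N,\qquad N,N'\in\N.
\end{align}
Let $X'$, $Y'$ be the associate spaces. For a step function $g$ and $w\in l_2$, let $g\diamond w$ be the restriction to $(0,1]$ of the nonincreasing rearrangement of the function $|g(t)w_l|$ on $(0,1]\times\N$. Put
$$
\|g\|_w=\|g\|_{Y'}+\|g\diamond w\|_{Y'}+\|g\|_{L_2}.
$$
The norms dual to $X_N$ and $Y_N$ are $N\|g_x\|_{X'}$ and $N\|g_x\|_{Y'}$. The function $g_x\diamond w$ depends only on the $N$ largest numbers $|w_l|$. Hence
$$
\theta_N=\inf_{\|w\|_{l_2}\le1}\ \sup_{x\in\R^N\setminus\{0\}}\|g_x\|_{X'}/\|g_x\|_w.
$$
Fix $w$ and denote the inner supremum by $c$. Let $y=y^*\in\R^{N'}$, $g=g_y$, and let $x_i=g(i/N)$, $i\le N$. Then $g_x\le g$, and $g(t)\le g_x(t-1/N)$ for $t>1/N$. Consequently,
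$$
\|g\|_{X'}\le\|g_x\|_{X'}+y_1\|\chi_{(0,1/N]}\|_{X'}\le c\|g\|_w+c\,y_1\|\chi_{(0,1/N]}\|_w.
$$
By the bound for dilations,
$$
y_1\|\chi_{(0,1/N]}\|_w\le\lceil N'/N\rceil\,y_1\|\chi_{(0,1/N']}\|_w\le\lceil N'/N\rceil\,\|g\|_w.
$$
This proves \eqref{slow}.

The rest is the discretization scheme of Maiorov \cite{maiorov}. Let $f\in W^rX$. On each interval $(\frac{i-1}N,\frac iN]$, let $T_Nf$ be the Taylor polynomial of $f$ of degree $r-1$ at the left endpoint. Then $T_Nf\to f$ uniformly as $N\to\infty$. For even $N$,
$$
(T_Nf-T_{N/2}f)(t)=\sum_{j=0}^{r-1}c_{j,i}\,(Nt-i+1)^j,\qquad\frac{i-1}N<t\le\frac iN.
$$
Here $c_{j,i}=0$ for odd $i$. For even $i$, Taylor's formula bounds $|c_{j,i}|$ by $N^{-r}$ times the mean of $|f^{(r)}|$ over the preceding interval. So $\|(c_{j,i})_i\|_{X_N}\le N^{-r}$. For each $j$, the map taking $(c_{j,i})_i$ to the corresponding piecewise polynomial has norm at most $1$ from $Y_N$ to $Y$.

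Now let $N=\lfloor n/(4r)\rfloor$. For $k\ge1$ put $N_k=2^kN$ and $n_k=\lfloor2^{-3k/2}N_k\rfloor$. Then $rN+r\sum n_k\le4rN\le n$. From \eqref{up}, \eqref{scale} and \eqref{slow} we get
$$
d_n(W^rX,Y)\le r\sum_{k\ge1}N_k^{-r}d_{n_k}(B_{X_{N_k}},Y_{N_k})\lesssim N^{-r}\theta_N\sum_{k\ge1}2^{k(7/4-r)}\lesssim n^{-r}\theta_n.
$$

For the lower estimate, take a smooth function $\varphi$ supported in $(0,1)$ with $|\varphi^{(r)}|\le1$ and $\int\varphi>0$. Let $N=2n$. For $x\in B_{X_N}$, the function $N^{-r}\sum_ix_i\varphi(Nt-i+1)$ belongs to $W^rX$. Averaging over the $N$ intervals takes it to $N^{-r}(\int\varphi)\,g_x$. Hence
$$
d_n(W^rX,Y)\gtrsim n^{-r}d_n(B_{X_{2n}},Y_{2n}).
$$
It remains to apply Theorem \ref{main} and the inequalities $\Theta_{1/2}(X_{2n},Y_{2n})\ge\theta_{2n}\ge\theta_n/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lor}]
Here $p$ is the exponent from the statement, and $p'>2$ is its conjugate. Let $1/v=1-1/u$. Then $F=l_{p'}^N$ and $\|x\|_E\asymp(\sum_ii^{v/2-1}(x_i^*)^v)^{1/v}$. Put $\Lambda=1+\ln N$ and $T=1+\sqrt\delta\,\Lambda^{1/2-1/u}$. We show that
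\begin{align}\label{lorth}
\Theta_\delta(l_p^N,l_{2,u}^N)\asymp1/T.
\end{align}
By H\"older's inequality, $\|w\|_E\lesssim\Lambda^{1/v-1/2}\|w\|_2$. So $\|\one_1\|_{w,\delta}\lesssim T$ whenever $\|w\|_2^2\le\delta$, which gives the lower estimate.

For the upper one, take $w_l=\sqrt{\delta/(l\Lambda)}$, and let $\|x\|_{w,\delta}=1$. Then $x_k^*\lesssim k^{-1/2}$ for all $k$. For $k\le\sigma\le N$ we have $(x\diamond w)_\sigma\ge x_k^*\sqrt{k\delta/(2\sigma\Lambda)}$. Taking the $E$-norm, we see that $x_k^*\lesssim k^{-1/2}/T$ for $k\le\sqrt N$. Thus
$$
\|x\|_{p'}\lesssim1/T+N^{-(1/2-1/p')/2}\lesssim1/T,
$$
and \eqref{lorth} is proved.

The first assertion now follows from Theorem \ref{main}. For $X=L_p$, $Y=L_{2,u}$ we have $\Theta_1(X_n,Y_n)\asymp n^{1/p-1/2}\Theta_1(l_p^n,l_{2,u}^n)$, so the second one follows from Theorem \ref{sob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gelf}]
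Put $h_k=\min\{\mu_k,\,N\mu_N/\sqrt{nk}\}$.

Let $s_1=\min\{p_*,3/2\}$. Every $x\in M$ satisfies $N^{-1/s_1}\|x\|_{s_1}\le\mu_N$. By Theorem \ref{kg}, there is a subspace $L$ of codimension at most $n$ such that $\|x\|_2\lesssim N\mu_N/\sqrt n$ for $x\in M\cap L$. As in \cite{vas_balls, vas_sob}, we compare a nonzero vector $x\in M\cap L$ with a flat one. The function $\theta\mapsto\ln\|x\|_{1/\theta}$ is convex, and its slopes lie in $[0,\ln N]$. Its supporting line at $\theta=1/q$ gives a real number $l\in[1,N]$ such that
$$
\|x\|_s\ge a\,l^{1/s}\quad\text{for all }s\ge1,\qquad a=\|x\|_q\,l^{-1/q};
$$
for $q=\infty$ take $l=1$. Let $k=\lfloor l\rfloor$. Taking $s=p_j$ and $s=2$, we get $a\lesssim h_k$. Therefore $\|x\|_q\le2ak^{1/q}\lesssim k^{1/q}h_k$, which is the upper estimate.

Now let $L$ be any subspace of codimension at most $n$. Fix $k$, take $x=h_k\one_k$, and let $z=Q\xi\in L$ be the random vector from \S4. Here $\gamma\lesssim h_k\sqrt{nk}/N\le\mu_N$. By \eqref{moments},
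$$
\Ex\|z\|_s\lesssim\nu(s):=\max\{h_kk^{1/s},\ \mu_NN^{1/s}\},\qquad p_*\le s\le p^*.
$$
As a function of $1/s$, $\ln\nu(s)$ is piecewise affine with at most one break, and $\ln\|z\|_s$ is convex. So the maximum of $\|z\|_s/\nu(s)$ over $[p_*,p^*]$ is attained at one of at most three points, which do not depend on $z$. Since $\nu(p_j)\le\nu_j$, the Minkowski functional of $M$ satisfies $\Ex\|z\|_M\lesssim1$. On the other hand, $\Ex\|z\|_q\ge k^{1/q}h_k/33$ by \eqref{F}. Hence $\sup_{y\in M\cap L}\|y\|_q\gtrsim k^{1/q}h_k$.
\end{proof}

\begin{Rem}\label{ir}
Following \cite{ast_mal}, a space $Y$ on $[0,1]$ has property (IR) if there is $c>0$ such that $d_{\lfloor cN\rfloor}(\{f_1,\dots,f_N\},Y)\ge c$ for all $N$ and all independent mean zero functions $f_j$ with $\|f_j\|_Y\ge1$. It is asked there whether $L_{2,u}$, $1\le u<2$, has this property. The answer is negative. Theorem \ref{vk} with $k=1$ suggests the example below, but only the classical estimate is needed to check it.

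Given $\varepsilon>0$, take a bounded symmetrically distributed function $f$ with $\|f\|_{L_{2,u}}=1$ and $\|f\|_{L_2}\le\varepsilon$. This is possible because the two norms are not equivalent on bounded functions. Let $f_1,\dots,f_N$ be independent copies of $f$. For large $N$ and all $a\in\R^N$,
$$
\Bigl\|\sum a_jf_j\Bigr\|_{L_4}^4\le3\varepsilon^4\|a\|_2^4+\|f\|_{L_4}^4\|a\|_4^4\le4N\varepsilon^4\|a\|_4^4.
$$
Since $L_4\subset L_{2,u}$, for $1\le n\le N/2$ we obtain
$$
d_n(\{f_1,\dots,f_N\},L_{2,u})\underset{u}{\lesssim}\varepsilon N^{1/4}d_n(B_2^N,l_4^N)\lesssim\varepsilon\sqrt{N/n}.
$$
As $\varepsilon$ is arbitrary, (IR) fails.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{ast_mal} S.V. Astashkin, Yu.V. Malykhin, ``Rigidity of sets of independent functions in symmetric spaces'', arXiv:2607.06530.

\bibitem{ben_sh} C. Bennett, R. Sharpley, {\it Interpolation of Operators}, Academic Press, 1988.

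\bibitem{bgiks} R. Berinde, A.C. Gilbert, P. Indyk, H. Karloff, M.J. Strauss, ``Combining geometry and combinatorics: a unified approach to sparse signal recovery'', {\it Proc. 46th Allerton Conference}, 2008.

\bibitem{clmmps} M.B. Cohen, Y.T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford, ``Uniform sampling for matrix approximation'', {\it Proc. ITCS}, 2015.

\bibitem{edm_netr} D.E. Edmunds, Yu. Netrusov, ``Entropy numbers of embeddings of Sobolev spaces in Zygmund spaces'', {\it Studia Math.}, {\bf 128} (1998).

\bibitem{galeev} E.M. Galeev, ``The Kolmogorov diameter of the intersection of classes of periodic functions and of finite-dimensional sets'', {\it Math. Notes}, {\bf 29} (1981).

\bibitem{gluskin1} E.D. Gluskin, ``On some finite-dimensional problems of the theory of widths'', {\it Vestnik Leningrad. Univ.}, {\bf 13} (1981) (in Russian).

\bibitem{gluskin2} E.D. Gluskin, ``Norms of random matrices and widths of finite-dimensional sets'', {\it Math. USSR-Sb.}, {\bf 48} (1984).

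\bibitem{gluskin3} E.D. Gluskin, ``Intersections of a cube and an octahedron are poorly approximated by subspaces of small dimension'', in {\it Approximation of Functions by Special Classes of Operators}, Vologda, 1987 (in Russian).

\bibitem{glr} V. Guruswami, J.R. Lee, A. Razborov, ``Almost Euclidean subspaces of $\ell_1^N$ via expander codes'', {\it Combinatorica}, {\bf 30} (2010).

\bibitem{hin_mich} A. Hinrichs, C. Michels, ``Gelfand numbers of identity operators between symmetric sequence spaces'', {\it Positivity}, {\bf 10} (2006), 111--133.

\bibitem{joh_sch} W.B. Johnson, G. Schechtman, ``Sums of independent random variables in rearrangement invariant function spaces'', {\it Ann. Probab.}, {\bf 17} (1989).

\bibitem{kashin} B.S. Kashin, ``The widths of certain finite-dimensional sets and classes of smooth functions'', {\it Math. USSR-Izv.}, {\bf 11} (1977).

\bibitem{led_tal} M. Ledoux, M. Talagrand, {\it Probability in Banach Spaces}, Springer, 1991.

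\bibitem{maiorov} V.E. Maiorov, ``Discretization of the problem of diameters'', {\it Uspekhi Mat. Nauk}, {\bf 30}:6 (1975) (in Russian).

\bibitem{mal_ryut} Yu.V. Malykhin, K.S. Ryutin, ``Widths and rigidity of unconditional sets and random vectors'', arXiv:2404.10098.

\bibitem{ms_sem} S. Montgomery-Smith, E.M. Semenov, ``Random rearrangements and operators'', {\it Amer. Math. Soc. Transl. Ser. 2}, {\bf 184} (1998).

\bibitem{pinkus} A. Pinkus, {\it $n$-Widths in Approximation Theory}, Springer, 1985.

\bibitem{psv} J. Prochno, M. Sonnleitner, J. Vyb\'iral, ``Entropy numbers of finite-dimensional Lorentz space embeddings'', {\it Studia Math.}, {\bf 283} (2025), 105--131.

\bibitem{rosenthal} H.P. Rosenthal, ``On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables'', {\it Israel J. Math.}, {\bf 8} (1970).

\bibitem{schutt} C. Sch\"utt, ``Entropy numbers of diagonal operators between symmetric Banach spaces'', {\it J. Approx. Theory}, {\bf 40} (1984).

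\bibitem{vas_balls} A.A. Vasil'eva, ``Kolmogorov widths of intersections of finite-dimensional balls'', {\it J. Complexity}, {\bf 72} (2022); arXiv:2103.16992.

\bibitem{vas_sob} A.A. Vasil'eva, ``Kolmogorov widths of a Sobolev class with constraints on derivatives in different metrics'', {\it Sb. Math.}, {\bf 215}:11 (2024), 1468--1498; arXiv:2402.11064.

\bibitem{vas_gelf} A.A. Vasil'eva, ``Estimates for the Gelfand widths of intersections of finite-dimensional balls'', arXiv:2411.14799.

\end{thebibliography}

\end{document}
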